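\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bE}{\overline{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{\bf The classification of the factorized bivariate\\ $P$- and $Q$-polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-binary Johnson scheme is bivariate $P$- and $Q$-polynomial, its recurrence relations follow the root system $A_2$, and one of its two generating graphs is disconnected. We determine all the association schemes with these properties on a triangular domain of size $N\geq 11$. Apart from a family supported by the Doob graphs, they are schemes of partial maps over the Johnson, Hamming, Grassmann, bilinear forms and polar geometries. No group action or geometric structure is assumed. It follows that, on such domains, the non-binary Johnson schemes and the schemes based on attenuated spaces are characterized by their intersection numbers. Polar spaces, in contrast, give non-isomorphic schemes with equal parameters.
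\end{abstract}

\section{Introduction}

This paper classifies the bivariate $P$- and $Q$-polynomial association schemes which share the structure of the non-binary Johnson scheme.

In one variable, Leonard's theorem \cite{Leo} gives the eigenvalues of every $P$- and $Q$-polynomial scheme, and Bannai and Ito \cite{BI} asked for a classification of the schemes themselves. The second problem is much harder than the first, in part because the parameters need not determine the scheme. For instance, the Grassmann graph $J_q(2N+1,N)$ has a twisted companion \cite{DK}.

Polynomial structures in several variables were defined in \cite{BCPVZ,BKZZ}. The non-binary Johnson scheme $J_r(k,n)$ was shown in \cite{CVZZ} to be both $P$- and $Q$-polynomial for $n\geq 2k-1$, and other parameters and other families were treated in \cite{BKZZ2,BCVZZ,Kur,Zhu}. Imprimitivity was studied in \cite{HK}. Following a problem of Iliev and Terwilliger \cite{IT}, the schemes whose recurrences follow a root system of type $A$ were singled out in \cite{BKZZ2}. Cramp\'e and Zaimi \cite{CZ} abstracted the algebraic properties of $J_r(k,n)$ into the notion of a factorized $A_2$-Leonard pair, as a first step toward a classification, and constructed examples. To our knowledge, no classification of the corresponding schemes has been obtained.

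We consider the schemes of type $A_2$ on the triangle $i+j\leq N$ in which one of the two generating graphs is disconnected. For $N\geq 11$, Theorem \ref{thm:main} gives the complete list:
\begin{itemize}
\item the non-binary Johnson schemes;
\item the extensions of a wreath product of two complete graphs, and their Doob variants;
\item the schemes based on attenuated spaces;
\item the schemes of partial linear maps, possibly twisted, over a bilinear forms graph or a dual polar graph.
\end{itemize}
The second variable thus forces a geometry which the parameters alone do not force in one variable. The schemes of type $A_2$ with two connected generating graphs, truncated triangles and the sizes $N\leq 10$ are not classified here.

The proof draws on several earlier ideas. The decomposition into two families of Leonard pairs comes from \cite{CZ}. The subsets of minimal width and dual width are those of Brouwer, Godsil, Koolen and Martin \cite{BGKM}. Their parameters were studied by Tanaka \cite{Tan09,Tan}, who also used them to recognize a graph through Terwilliger's classification of quantum matroids \cite{TerQ}. In \cite{Tan} the classical parameters and a suitable family of subsets are hypotheses, while here both are deduced. One small case uses the root lattice method of Neumaier and Terwilliger (see \cite[Chapters 3 and 4]{BCN}).

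Section \ref{sec:fact} defines the factorized schemes and describes their Bose--Mesner algebra. The examples are constructed in Section \ref{sec:ex}. The parameters of an arbitrary factorized scheme are found in Section \ref{sec:par}, its local structure in Section \ref{sec:lines}, and its global structure in Section \ref{sec:class}. Appendix \ref{app:A} collects the facts we need about Leonard pairs and distance-regular graphs.

\section{Factorized association schemes}\label{sec:fact}

\subsection{Definition}

Throughout the paper $N\geq 11$, $[n]=1+q+\dots+q^{n-1}$, and
\[
\cD=\{(i,j)\in\mathbb{N}^2 \mid i+j\leq N\},\qquad \Phi=\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,-1)\}.
\]
Consider a symmetric association scheme on a finite set $\Omega$ whose relations $R_\lambda$, adjacency matrices $A_\lambda$ and primitive idempotents $E_\lambda$ are labeled by $\cD$, with $A_{00}=I$ and $E_{00}=J/|\Omega|$. Its intersection numbers and Krein parameters are written $p_{\lambda\mu}^\nu$ and $q_{\lambda\mu}^\nu$.

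\begin{defi}\label{def:A2}
The scheme is $P$- and $Q$-polynomial of type $A_2$ \cite{BKZZ,BKZZ2} if there are monomial orders $\leq$ and $\leq^\star$ such that, for $e\in\{(1,0),(0,1)\}$ and $\lambda,\mu\in\cD$:
\begin{itemize}
\item[(i)] $p_{e\lambda}^\mu\neq0$ implies $\mu-\lambda\in\Phi$ and $\mu\leq\lambda+e$, and $p_{e\lambda}^{\lambda+e}\neq 0$ if $\lambda+e\in\cD$;
\item[(ii)] the same holds for $q_{e\lambda}^\mu$ and $\leq^\star$.
\end{itemize}
It is called factorized if, in addition, one of the graphs $R_{10}$, $R_{01}$ is disconnected.
\end{defi}

By \cite{BKZZ}, the monomials of degree at most $N$ in $A_{10},A_{01}$ form a basis of the Bose--Mesner algebra $\cB$, and $A_\lambda$ has leading exponent $\lambda$. The same holds for the $E_\lambda$ and the Hadamard product $\circ$. In particular $q_{\lambda\mu}^{\lambda+\mu}\neq0$ when $\lambda+\mu\in\cD$.

Let $X,Y$ be the multiplications by $A_{10},A_{01}$ on $\cB$, and let $X^\star,Y^\star$ be the Hadamard multiplications by $|\Omega|E_{10},|\Omega|E_{01}$. They are self-adjoint for the trace inner product. The \emph{row} $j$ is the span of the $A_{ij}$ with $j$ fixed, and the \emph{column} $x$ is the span of the $E_{xy}$ with $x$ fixed. We use the same words for their sets of labels, and put
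\[
\bA_j=\sum_i A_{ij},\qquad \bE_x=\sum_y E_{xy}.
\]

\subsection{Fibres and base}

The next statement justifies our terminology. The commutation relation in it was found for $J_r(k,n)$ in \cite{CVZZ} and taken as an axiom in \cite{CZ}.

\begin{prop}\label{prop:comm}
Consider a factorized scheme. After exchanging the two indices of the $A_{ij}$ and those of the $E_{xy}$ if necessary, $X$ commutes with $Y^\star$. The eigenspaces of $X$ are then the columns, and those of $Y^\star$ are the rows.
\end{prop}
\begin{proof}
We may assume that $R_{10}$, of valency $k$, is disconnected. The matrix of $X$ in the basis $(A_\lambda)$ is nonnegative and splits into at least two irreducible blocks, each a union of consecutive rows. Since $XJ=kJ$, the eigenspace $\cB_0$ of $X$ for $k$ is spanned by the sums of the $A_\lambda$ over the blocks. It is stable under $Y$. Hence, for two consecutive blocks, every label of one differs by an element of $\Phi$ from some label of the other. So each block is a single row.

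Thus $\cB_0$ has the basis $\bA_0,\dots,\bA_N$. It is closed under $\circ$, and Hadamard multiplication by its elements commutes with $X$. It is also spanned by $N+1$ primitive idempotents. The other idempotents are orthogonal to $\bA_N=A_{0N}$, so their entries vanish on $R_{0N}$.

Suppose that neither $E_{10}$ nor $E_{01}$ is in $\cB_0$. For $e\in\{(1,0),(0,1)\}$, the matrix $E_e\circ E_e$ vanishes on $R_{0N}$ and involves $E_{00}$. So it involves a second idempotent of $\cB_0$, which must be $E_{2e}$ or $E_{11}$. If $E_{20},E_{02}\in\cB_0$, then all the $E_{2x,2y}$ are in $\cB_0$, and there are more than $N+1$ of them. Therefore $E_{11}\in\cB_0$. As $E_{10}\circ E_{11}$ involves $E_{01}$, the eigenvalues of $X$ on $E_{10}$ and $E_{01}$ agree. The spectrum of $X$ on row $0$ is simple, so $\bA_0\circ E_{10}$ and $\bA_0\circ E_{01}$ are proportional. Some nonzero combination $Z$ of $E_{10},E_{01}$ thus vanishes on the $N+2$ relations $R_{i0}$ and $R_{0N}$. But the products of $Z$ with the Hadamard monomials of degree less than $N$ are $|\cD|-N-1$ independent matrices, a contradiction.

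So we may assume that $E_{01}\in\cB_0$. Then $Y^\star$ commutes with $X$ and is scalar on each row. By Definition \ref{def:A2}(ii), $X$ is scalar on each column. Both have at least $N+1$ distinct eigenvalues, by the independence of the monomials.
\end{proof}

We keep this labeling. Let $t_x$ be the eigenvalue of $X$ on column $x$, and $\theta^\star_j$ that of $Y^\star$ on row $j$.

The components of $R_{10}$ are called \emph{fibres}. They are distance-regular graphs of diameter $N$, whose primitive idempotents are the diagonal blocks of the $\bE_x$. Two fibres are adjacent if $R_{01}$ joins them. This defines a distance-regular graph $\Delta$ of diameter $N$, the \emph{base}, in which $\bA_j$ corresponds to distance $j$. For a vertex $z$ whose fibre is at distance $j$ from a fibre $F$, put
\[
\pi_F(z)=\{v\in F\mid (z,v)\in R_{0j}\}.
\]
A vertex $v\in F$ satisfies $(z,v)\in R_{ij}$ exactly when it is at distance $i$ from $\pi_F(z)$. Two facts follow from the shape of $\Phi$. First, if $F'$ is a neighbor of $F$ closer to $z$, then
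\begin{equation}\label{eq:incl}
\pi_F(w)\subseteq\pi_F(z)\qquad\text{for all } w\in\pi_{F'}(z).
\end{equation}
Second, two vertices $v,v'\in\pi_F(z)$ are at distance at most $j$ in $F$. Indeed, $z$ is joined to $v'$ by $j$ steps in $R_{01}$, and each step changes the first index of the relation with $v$ by at most one.

For $j=1$ the sets $\pi_F(z)$ are therefore cliques. They are called \emph{lines}, and their common size is denoted by $s$.

\subsection{Two families of Leonard pairs}

The operator $X$ is irreducible tridiagonal on each row, so a row and a column meet in dimension at most one. Row $j$ has dimension $N+1-j$ and column $x$ has dimension $N+1-x$. As in \cite{CZ}, it follows that they meet exactly when $x+j\leq N$. The intersection is then spanned by $\bE_xA_{0j}$, and also by $\bA_j\circ E_{x0}$.

We treat two situations together. For $0\leq n\leq d\leq N$, set
\[
\begin{array}{lllll}
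\text{columns:}& Y \text{ on column } N-d, & \text{basis } \bA_n\circ E_{N-d,0}, & \sigma_n=\theta^\star_n, & \rho_d=t_{N-d};\\
\text{rows:}& X^\star \text{ on row } N-d, & \text{basis } \bE_nA_{0,N-d}, & \sigma_n=t_n, & \rho_d=\theta^\star_{N-d}.
\end{array}
\]
Let $M_d$ be the matrix of the operator in this basis, and $w_n(d)$ the squared norm of the $n$-th basis vector. The basis vectors add up to an eigenvector, so $M_d$ has constant row sums.

\begin{prop}\label{prop:tower}
In both situations $\sigma_0>\dots>\sigma_N$, and $M_d$ is irreducible tridiagonal and forms a Leonard pair with $\mathrm{diag}(\sigma_0,\dots,\sigma_d)$. The entries $c_n(d),a_n(d),b_n(d)$ in its $n$-th row satisfy
\begin{equation}\label{eq:tower}
a_n(d)=\ell_n(\rho_d),\qquad b_n(d)\,c_{n+1}(d)=\kappa_n(\rho_d-\rho_n),
\end{equation}
with constants $\kappa_n>0$ and affine functions $\ell_n$, where $\ell_0=0$. Moreover, up to a factor independent of $n$,
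\begin{equation}\label{eq:chris}
w_n(d-1)\propto(\sigma_n-\sigma_d)\,w_n(d).
\end{equation}
\end{prop}
\begin{proof}
The matrix $A_{1j}$ is an affine function of $A_{10}$ times $A_{0j}$. Definition \ref{def:A2}(i) therefore gives
\begin{equation}\label{eq:rec}
A_{01}A_{0j}=\gamma_{j+1}A_{0,j+1}+\ell_j(A_{10})A_{0j}+\ell'_{j-1}(A_{10})A_{0,j-1},
\end{equation}
with $\gamma_1,\dots,\gamma_N>0$, affine functions $\ell_j,\ell'_j$, and $\ell_0=0$. Multiply by $\bE_x$. This shows that $Y$ is tridiagonal on column $x$, and self-adjointness gives
\[
\gamma_{j+1}\|\bE_xA_{0,j+1}\|^2=\ell'_j(t_x)\|\bE_xA_{0j}\|^2 .
\]
So $\ell'_j(t_x)$ is zero for $x=N-j$ and positive for $x<N-j$. Since $t_0$ is the largest eigenvalue, $\ell'_j(t)$ is a positive multiple of $t-t_{N-j}$, and the $t_x$ decrease. This proves \eqref{eq:tower} for the columns and \eqref{eq:chris} for the rows. The same argument applied to $E_{10}\circ E_{x0}$ proves the dual statements. Finally, $Y^\star$ and $X$ are irreducible tridiagonal in the bases $(E_{xy})_y$ and $(A_{ij})_i$, which gives the Leonard pairs.
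\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Quantum matroids}

A \emph{quantum matroid} \cite{TerQ} is a finite ranked meet semilattice in which each interval $[0,u]$ is a modular atomic lattice, and which has the augmentation property: if $\rk u<\rk u'$, there is an atom $p\leq u'$ such that $p\not\leq u$ and $u\vee p$ exists. Atoms are also called points. A quantum matroid of rank $N$ which is not a lattice is \emph{regular}, with parameters $(q,\alpha,\beta)$, if:
\begin{itemize}
\item each element of rank $2$ covers $q+1$ elements;
\item each element of rank $N-1$ is covered by $\beta+1$ elements;
\item whenever $\rk h=N-1$, $\rk U=N$ and $\rk(h\wedge U)=N-2$, exactly $\alpha+1$ elements $U'$ covering $h$ satisfy $\rk(U\wedge U')=N-1$.
\end{itemize}

\begin{thm}\cite[Theorem 39.6]{TerQ}\label{thm:QM}
A regular quantum matroid of rank $N\geq4$ is one of the following, ordered by inclusion:
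\begin{itemize}
\item[(a)] the subsets of size at most $N$ of an $n$-set ($q=1$, $\alpha=1$, $\beta=n-N$);
\item[(b)] the partial transversals of $N$ disjoint $n$-sets ($q=1$, $\alpha=0$, $\beta=n-1$);
\item[(c)] the subspaces of dimension at most $N$ of $\FF_q^n$ ($\alpha=q$, $\beta=[n-N+1]-1$);
\item[(d)] the graphs of the linear maps from subspaces of $\FF_q^N$ to $\FF_q^n$ ($\alpha=q-1$, $\beta=q^n-1$);
\item[(e)] the subspaces of a classical polar space of rank $N$ over $\FF_q$ ($\alpha=0$).
\end{itemize}
\end{thm}

We call such a poset $\cQ$ a \emph{classical geometry} if two of its maximal elements have meet $0$. This means $n\geq2N$ in (a) and (c), $n\geq2$ in (b), and $n\geq N$ in (d).

For $u\in\cQ$ of rank $x$, the maximal elements $U\geq u$ form a Johnson, Hamming, Grassmann, bilinear forms or dual polar graph $\Delta_u$. Its diameter is $N-x$ and its distance is $N-\rk(U\wedge U')$. The characteristic functions $1_h$ of the sets $\Delta_h$, with $h\geq u$ of rank $x+y$, span the sum of its eigenspaces of indices $0,\dots,y$ \cite{Del,Sta}.

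\subsection{Schemes of partial maps}

Let $\cQ$ be a classical geometry. If $q>1$, let $W$ be a finite $\FF_q$-space of dimension at least $N$. A \emph{twist} is a family of maps $f_U:U\to W$, one for each maximal $U$, which commute with scalar multiplication and are such that $f_U-f_{U'}$ is linear on $U\wedge U'$. If $q=1$, let $W$ be a nontrivial finite abelian group and $f_U=0$. In that case all maps count as linear, and the rank of a map is the size of its support. In both cases put $s=|W|$ and
\[
\Omega=\{(U,f)\mid U\in\cQ \text{ maximal},\ f\in f_U+\Hom(U,W)\}.
\]
Two vertices $(U,f)$, $(U',f')$ are in the relation $R_{ij}$ if $U\wedge U'$ has rank $N-j$ and the set on which $f$ and $f'$ agree has rank $N-i-j$. We call this a \emph{scheme of partial maps}.

Case (a) is the non-binary Johnson scheme $J_{s+1}(N,n)$ \cite{TAG}, and case (b) is the extension of a wreath product of two complete graphs. For the zero twist, case (c) is the scheme based on an attenuated space \cite{BKZZ2,BCVZZ}, and case (e) gives the schemes on singular classical spaces studied in \cite{GWL}.

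\begin{prop}\label{prop:ex}
A scheme of partial maps is a factorized association scheme, and its parameters do not depend on the twist.
\end{prop}
\begin{proof}
For each $u\in\cQ$, fix the restriction $f_u$ to $u$ of some $f_U$ with $U\geq u$. Call a character $\chi$ of $\Hom(u,W)$ primitive if it does not factor through the restriction to a smaller element. Each character of $\Hom(U,W)$ comes from a unique primitive pair $(u,\chi)$ with $u\leq U$. For a function $g$ on $\Delta_u$, let $[u,\chi,g]$ take the value $\chi(f|_u-f_u)g(U)$ at $(U,f)$ if $U\geq u$, and $0$ otherwise. Let $V_{xy}$ be spanned by these functions, with $\rk u=x$, $\chi$ primitive, and $g$ in the $y$-th eigenspace of $\Delta_u$. Then $\mathbb{C}^\Omega$ is the direct sum of the $V_{xy}$ with $(x,y)\in\cD$.

Evaluate $A_{ij}[u,\chi,g]$ at $(U,f)$. For fixed $U'\geq u$, the maps $f'$ which occur are permuted by adding linear maps vanishing on $U\wedge U'$. So the sum over $f'$ is zero unless $u\leq U$. If $u\leq U$, it equals $s^j\chi(f|_u-f_u)g(U')$ times the sum of $\chi$ over the maps of rank $i$ in $\Hom(U\wedge U',W)$. This last sum is an eigenvalue $P_i(x;N-j)$ of a Hamming or bilinear forms scheme. Hence $A_{ij}$ acts on $V_{xy}$ as $0$ if $x+j>N$, and otherwise as
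\begin{equation}\label{eq:eig}
s^j\,P_i(x;N-j)\,P'_j(y;N-x),
\end{equation}
where $P'_j(y;N-x)$ is the $y$-th eigenvalue of the $j$-th distance matrix of $\Delta_u$.

Fix a vertex $(U_0,f_0)$, in relation $R_{ij}$ with $(U,f)$. If $i+j<N$, we reach $R_{i+1,j}$ by adding to $f$ a suitable map of rank one. To reach $R_{i,j+1}$, take a hyperplane $h$ of $U$ not containing the agreement set, then $U'\geq h$ with $U'\wedge U_0=h\wedge U_0$, and $f'$ equal to $f$ on $h$. So all the relations are nonempty. The $|\cD|$ independent matrices $A_{ij}$ are scalar on $|\cD|$ subspaces. They therefore form an association scheme, with eigenspaces $V_{xy}$.

Both $j$ and $i+j$ are metrics, so they change by at most one along $R_{10}$ or $R_{01}$. If a step from $U$ to $U'$ lowers $j$, then $U_0\wedge U\leq U'$ by modularity, and $i+j$ does not increase. By symmetry all the shifts lie in $\Phi$. Since $R_{10}$ preserves $j$, Definition \ref{def:A2}(i) holds for a graded lexicographic order.

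Recall that $q_{e\lambda}^\mu\neq0$ exactly when the pointwise product $V_eV_\lambda$ is not orthogonal to $V_\mu$. The space $V_{00}+V_{01}$ is spanned by the $1_p$, with $p$ a point. The product $1_p[u,\chi,1_h]$ is $[u,\chi,1_{p\vee h}]$ or $0$. So $V_{01}$ preserves $x$ and raises $y$ by at most one, and it does raise $y$ when $x+y<N$.

The space $V_{10}$ is spanned by the $[p,\chi',1]$. The product of such a function with $[u,\chi,1_h]$ is a multiple of some $[u',\chi'',1_{p\vee h}]$, where $u'\leq p\vee u$ and $u\leq p\vee u'$. So $x$ and $x+y$ increase by at most one. If $x$ decreases, then $p\leq u$ and $x+y$ does not increase. By symmetry the shifts again lie in $\Phi$. Finally, each $[u',\chi'',1_{h'}]$ with $\rk u'=x+1$ and $\rk h'=x+y+1$ arises in this way from some $u$ and $h$ of ranks $x$ and $x+y$. So the shift $(1,0)$ occurs, and Definition \ref{def:A2}(ii) holds for the other graded lexicographic order.
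\end{proof}

\subsection{Doob schemes}

In $\mathbb{Z}_4$, give the elements $0$, $2$, $\pm1$ the types $(0,0)$, $(1,0)$, $(0,1)$. In $\mathbb{Z}_4^2$, give $0$ the type $(0,0)$ and use the table
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&(1,0)&(0,1)&(2,0)&(1,1)&(0,2)\\\hline
\text{elements}&\pm(1,1)&\pm(1,0),\ \pm(0,1)&(2,2)&(2,\pm1),\ (\pm1,2)&(2,0),\ (0,2),\ \pm(1,-1)
\end{array}
\]
The elements of types $(1,0)$ and $(0,1)$ define the Shrikhande graph. In $(\mathbb{Z}_4^2)^m\times\mathbb{Z}_4^{N-2m}$, add the types of the components, and let $R_\lambda$ consist of the pairs whose difference has type $\lambda$. For $m\geq1$ we call this a \emph{Doob scheme}.

On $\mathbb{Z}_4$, the matrix $\sum A_{ij}a^ib^j$ has the eigenvalues $1+a+2b$, $1-a$, $1-a$, $1+a-2b$. On $\mathbb{Z}_4^2$, evaluating the sixteen characters gives the sixteen products of two of these. So the eigenvalues of the $A_{ij}$ do not depend on $m$, and $m=0$ is case (b) with $n=s=2$. Hence a Doob scheme is a factorized association scheme with the parameters of that case.

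\section{Parameters of a factorized scheme}\label{sec:par}

From now on the factorized scheme is arbitrary. Classical parameters are recalled in Appendix \ref{app:A}. The characteristic vector of a set $C$ is written $\chi_C$.

\subsection{The fibres}

\begin{lem}\label{lem:fibre}
The fibres have classical parameters $(N,q,\alpha',s-1)$, where $q\geq1$ and $\alpha'\geq0$ are integers. A vertex at distance one from a line has $\alpha'+1$ neighbors on it. If $z$ is at distance $j$ from $F$, the graph induced on $\pi_F(z)$ has valency $k_j=(s-1)[j]$.
\end{lem}
\begin{proof}
The valency is $k_j=p_{10,0j}^{0j}$. It is the mean of the $t_x$ for the weights $\|\bE_xA_{0j}\|^2$. By \eqref{eq:chris}, passing from $j$ to $j+1$ multiplies the weights by an increasing function of $t_x$. So $0=k_0<k_1<\dots<k_N=t_0$, with $k_1=s-1$. Put $\tau_j=k_j/(s-1)$.

\emph{The $\tau_j$ are integers.} Let $j\geq1$ and $C=\pi_F(z)$. The set $C$ has width at most $j$. It has dual width at most $N-j$, because $\bE_xA_{0j}=0$ for $x>N-j$. By Proposition \ref{prop:tower} for row $0$, the fibre is $Q$-polynomial. So $C$ carries an association scheme, by Proposition \ref{prop:width}. By \eqref{eq:incl}, $C$ contains a line $L$, and $\bE_N\chi_L=0$. The restriction of $\bE_N$ to $C$ is a nonzero element of the Bose--Mesner algebra of $C$. Hence $E'\chi_L=0$ for some primitive idempotent $E'$ of $C$. If $\theta'$ is the corresponding eigenvalue of the graph on $C$, then $\chi_L^tE'\chi_L=0$ reads $1+(s-1)\theta'/k_j=0$. Thus $\tau_j=-\theta'$ is a rational algebraic integer.

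\emph{They form an orbit of a M\"obius map.} Apply Appendix \ref{app:A} to the matrix of $X$ in the basis $(A_{i0})$, the diagonal matrix being that of $X^\star$. In this proof $\sigma_i$, $q$ and $\xi$ refer to that Leonard pair. We have $q\neq-1$ since the $t_x$ decrease. By \eqref{eq:chris} and \eqref{eq:split},
\[
k_j-t_{N-j}=\frac{\langle f_0,f_{j+1}\rangle}{\langle f_0,f_j\rangle}=\frac{\phi_{j+1}}{\sigma_0-\sigma_{j+1}}\qquad(j<N).
\]
With \eqref{eq:lattice}, \eqref{eq:PA} and $k_0=0$, this gives $1-k_j/t_0=([N]-[j])/([N](1+\xi[j]))$. Therefore
\begin{equation}\label{eq:tau}
\frac1{\tau_j}=\zeta+\frac{1-\zeta}{[j]},\qquad \zeta=\frac{\xi}{1+\xi}\qquad (1\leq j\leq N).
\end{equation}
So $\tau_{j+1}=\mu(\tau_j)$ for a map $\mu(z)=(az+1)/(cz+1)$ conjugate to $z\mapsto qz+1$.

\emph{This map is affine.} Let $p=\tau_2-\tau_1$ and $m=\tau_3-\tau_2$, both positive integers. The values $\mu(\tau_1)$ and $\mu(\tau_2)$ give
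\[
c=\frac{p^2-m}{m(p+1)},\qquad a=p+(p+1)c,\qquad \frac{\tau_{j+2}-\tau_{j+1}}{\tau_{j+1}-\tau_j}=\frac{p(1+c)}{(1+c\tau_j)(1+c\tau_{j+1})}.
\]
These ratios and $1+c$ are positive, so $1+c\tau_j>0$ for $j<N$. If $c<0$, each ratio is at least $p$. Then $\tau_4\geq(p+1)(p^2+1)\geq1/|c|$, a contradiction.

If $c>0$, then $p\geq2$ and $\tau_j<a/c<(p+1)p^3$. The map $\mu$ has positive determinant and two distinct real fixed points. So $q$ is positive and different from $1$, and we may take $q>1$. The orbit of $0$ is increasing and bounded, with limit $1/\zeta$, so $0<\zeta<1$. By \eqref{eq:tau}, $p+1=\tau_2<q+1$, and
\[
0<\tau_{11}-\tau_{10}<\frac{\tau_{10}\tau_{11}}{[10]}<\frac{(p+1)^2p^6}{p^9+p^8}<1.
\]
This is impossible for integers.

Hence $c=0$. We may take $q=p$, and then $\tau_j=[j]$ and $\xi=0$. So $\sigma_i$ is affine in $[N-i]$, and the fibre has classical parameters $(N,q,\alpha',s-1)$. Let $\psi=p_{10,01}^{11}$ be the number of neighbors on a line of a vertex at distance one from it. Counting triangles through a vertex of a line shows that an edge of the fibre lies in $s-2+([N]-1)(\psi-1)$ triangles of the fibre. Thus $\alpha'=\psi-1$.
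\end{proof}

\subsection{The base}

The next lemma is a form of Tanaka's description of the descendents of a Leonard system \cite{Tan09}.

\begin{lem}\label{lem:desc}
In either situation of Proposition \ref{prop:tower}, suppose that $(\sigma_n)$ satisfies \eqref{eq:lattice} with $q\geq 1$. For $d\geq1$ put $\eta_d=(\theta_0-\theta_d)/[d]$, where $\theta_0,\dots,\theta_d$ are the eigenvalues of $M_d$. There are nonzero constants $B_n,C_n$ such that
\[
b_n(d)=\eta_d\,([d]-[n])\,B_n,\qquad c_n(d)=\eta_d\,(1+\xi[d+n-1])\,C_n .
\]
\end{lem}
\begin{proof}
The last eigenvector of $M_d$ is orthogonal, for the weights $w_n(d)$, to the polynomials in $\sigma_n$ of degree less than $d$. Its entries are therefore proportional to the inverses of $w_n(d)\prod_{l\leq d,\,l\neq n}(\sigma_n-\sigma_l)$. By \eqref{eq:chris}, the ratio of two consecutive entries does not depend on $d$. By \eqref{eq:bg} this ratio is $\phi_n/\varphi_n$. The second formula of \eqref{eq:PA} now shows that $\varphi_n/(\eta_d[d-n+1])$ does not depend on $d$, and \eqref{eq:bg} gives $b_n(d)$. The formula for $c_n(d)$ follows from $w_nb_n=w_{n+1}c_{n+1}$, \eqref{eq:chris} and \eqref{eq:lattice}.
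\end{proof}

\begin{prop}\label{prop:base}
We have $\alpha'=q-1$, $t_x=s[N-x]-[N]$ and $s>q^{N-1}$. The base has classical parameters $(N,q,\alpha,\beta)$ with the same $q$.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:desc} to the rows, where $\sigma_x=t_x=[N-x](s-1-\alpha'[x])-[x]$. Comparing with \eqref{eq:lattice}, we see that $\xi=0$ exactly when $\alpha'=q-1$, and that $\xi\neq q-1$ if $q>1$. Put
\[
\lambda(z)=\frac{z(1+\xi z)}{1+(q-1)z},\qquad\lambda_d=\lambda([d]).
\]
Then $\lambda_d-\lambda_n=q^{-d-n}([d]-[n])(1+\xi[d+n])$, and \eqref{eq:tower} becomes
\begin{gather}
\eta_d^2\,q^d(\lambda_d-\lambda_n)=\kappa'_n(\rho_d-\rho_n)\qquad (n<d,\ \kappa'_n\neq0),\label{eq:E1}\\
a_1(d)=\eta_d\big([d]B_0-([d]-1)B_1-(1+\xi[d])C_1\big)=\ell_1(\rho_d).\label{eq:E2}
\end{gather}
Dividing the cases $n=1$ and $n=0$ of \eqref{eq:E1}, we find a M\"obius map $\mu$ with $\rho_d=\mu(\lambda_d)$ for $0\leq d\leq N$.

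Let $R=\mu\circ\lambda$ and $g(z)=qz+1$. Apply \eqref{eq:three} to the $\theta^\star_j$. For some constant $b$, the function $R(z)-bR(g(z))+R(g^2(z))$ takes a single value at the $N-1$ points $[0],\dots,[N-2]$. Its degree is at most $6$, so it is constant. A point not fixed by $g$ has an infinite orbit, and the last pole of $R$ on that orbit could not cancel. So every pole of $R$ is fixed by $g$.

If $\xi\neq0$ or $q=1$, the fixed points of $g$ are exactly the poles of $\lambda$, and so $\mu$ is affine. If $\xi=0$ and $q>1$, the only pole of $R$ is $\infty$ or the pole of $\lambda$. There are thus two possibilities:
\begin{itemize}
\item[(1)] $\xi=0$ and $R$ is affine;
\item[(2)] $(q,\xi)\neq(1,0)$ and $\mu$ is affine.
\end{itemize}
In case (1), $\alpha'=q-1$ and $\theta_j^\star$ is affine in $[N-j]$. The proposition follows, the bound on $s$ being the inequality $\alpha'[N-1]<s-1$. It remains to exclude case (2), in which $\eta_d^2q^d$ is constant by \eqref{eq:E1}.

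We first show that $a_1(1)=0$. If $q>1$, the square of \eqref{eq:E2} is an equality of Laurent polynomials in $q^d$ with exponents between $-2$ and $2$, so it holds identically. The lowest exponent is odd on the left and even on the right. Hence both sides vanish.

If $q=1$, then $\xi\neq0$. Comparing degrees in $d$ in the square of \eqref{eq:E2} gives $B_0=B_1+\xi C_1$. The eigenvector of $M_d$ for $\theta_1$ is affine in $\sigma_n$, and the first two rows of $M_d$ give
\[
\theta_0-\theta_1=b_0(d)+c_1(d)-(1+2\xi)\,b_1(d).
\]
The left side equals $\eta_d$ for $d=1$. It also does for $d=N$, since the dual eigenvalues of the fibre are in arithmetic progression. Hence $B_0+\xi C_1=(1+2\xi)B_1$. It follows that $B_1=C_1$, and $a_1(1)=0$.

Now $b_0(1)=c_1(1)$, so $w_0(1)=w_1(1)$ and $k_{N-1}=(t_0+t_1)/2$. This reads
\[
(s-1)q^{N-1}=1+\alpha'[N-1].
\]
The right side is less than $s$, so $q=1$. Then $\xi=-\alpha'/(2+2\alpha'(N-1))$ and $\alpha'\geq1$, whence
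\[
\frac{\theta^\star_0-\theta^\star_1}{\theta^\star_0-\theta^\star_2}=\frac{\lambda_N-\lambda_{N-1}}{\lambda_N-\lambda_{N-2}}=\frac{2-\alpha'}{4}\leq\frac14 .
\]
But $E_{01}$ embeds the base in a sphere, with squared distances proportional to $\theta^\star_0-\theta^\star_j$. Three distinct points of a sphere satisfy the strict triangle inequality, so the ratio exceeds $1/4$. This excludes case (2).
\end{proof}

\subsection{A positive kernel}

\begin{prop}\label{prop:K}
If $z$ is at distance $j$ from $F$, then $|\pi_F(z)|=s^j$. The intersection numbers of the scheme are determined by $(N,q,s,\alpha,\beta)$. The matrix
\[
K=\sum_{j=0}^N s^{-j}A_{0j}
\]
is positive semidefinite.
\end{prop}
\begin{proof}
We have $|\pi_F(z)|/|F|=\|\bE_0A_{0j}\|^2/\|A_{0j}\|^2$. By \eqref{eq:chris}, passing from $j$ to $j+1$ multiplies this number by $(t_0-t_{N-j})/(k_j-t_{N-j})=s$. This gives the size. Counting the pairs $(w,v)$ with $w$ as in \eqref{eq:incl} and $v\in\pi_F(w)$ then shows that $\gamma_j$ in \eqref{eq:rec} is the intersection number $c_j$ of $\Delta$.

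Let $T_d$ be the tridiagonal matrix defined by \eqref{eq:classical} for the parameters $(d,q,\alpha,\beta)$. For the columns we have $M_N=sT_N$, $\xi=0$ and $\rho_d=s[d]-[N]$. By Lemma \ref{lem:desc} and \eqref{eq:tower}, $\eta_d^2$ is constant, so $M_d=\pm sT_d$.

We claim that $M_d$ and $sT_d$ have the same diagonal. If $(\alpha,\beta)=(0,1)$, both diagonals vanish. Otherwise $s(T_d)_{11}=s(\beta-1+\alpha([d]-1))$ is positive for $d\geq2$. This expression and $\ell_1(\rho_d)$ are affine in $[d]$, have equal squares, and agree at $d=N$. So they are equal, which proves the claim.

Put $K_j=s^{-j}\bE_xA_{0j}$ and $d=N-x$. Relation \eqref{eq:rec} now reads
\begin{equation}\label{eq:Krec}
A_{01}K_j=s\,(c_{j+1}K_{j+1}+a_jK_j+b_{j-1}K_{j-1}),
\end{equation}
where $a_j,b_j,c_j$ are the entries of $T_d$. Summing over $j$ shows that $\bE_xK$ is an eigenvector of $Y$ in column $x$. The spectrum there is simple, so $\bE_xK$ is a multiple of one $E_{xy}$. Its trace is that of $\bE_x$, so the multiple is positive. Hence $K$ is positive semidefinite.

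Finally, $A_{ij}$ is $A_{0j}$ times the $i$-th orthogonal polynomial in $A_{10}$ for the weights \eqref{eq:chris}, normalized by $\sum_iA_{ij}=s^{N-j}\bE_0A_{0j}$. So the change of basis from $(\bE_xA_{0j})$ to $(A_{ij})$ depends only on $(N,q,s)$. With \eqref{eq:Krec}, this determines the matrices of $X$ and $Y$ in the basis $(A_{ij})$, and hence all the intersection numbers.
\end{proof}

\section{Lines in adjacent fibres}\label{sec:lines}

Let $F,F'$ be adjacent fibres. We say that $z\in F'$ \emph{lies over} the line $\pi_F(z)$. A line $L$ of $F$ is \emph{matched} in $F'$ if $s$ vertices of $F'$ lie over it. These vertices then form a line $L'$, and every vertex of $L$ lies over $L'$. The aim of this section is the property
\begin{equation}\tag{M}
\text{every line } \pi_F(z) \text{ is matched in the fibre of } z .
\end{equation}

\begin{lem}\label{lem:match}
\begin{itemize}
\item[(i)] Two distinct lines share at most $q$ vertices. If $L$ is not matched in $F'$, at most $q$ vertices of $F'$ lie over it.
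\item[(ii)] If $L\subset F$ is matched with $L'\subset F'$, then $K\chi_L=K\chi_{L'}$. If moreover $z$ is at distance $1$ from $F$ and at distance $2$ from $F'$, then $|\pi_F(z)\cap L|\leq1$.
\item[(iii)] The two ends of an edge of $F$ have exactly $\beta s$ common neighbors in $R_{01}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) A vertex of $F$ outside $L$ has $0$ or $q$ neighbors on $L$, which gives the first claim. If more than $q$ vertices of $F'$ lie over $L$, the lines $\pi_{F'}(v)$ with $v\in L$ therefore coincide.

(ii) The quadratic form of $K$ takes the value $s+s-2s^2/s=0$ at $\chi_L-\chi_{L'}$. By Proposition \ref{prop:K}, $K$ annihilates this vector. At $z$ we get $|\pi_F(z)\cap L|/s=|\pi_{F'}(z)\cap L'|/s^2\leq1/s$.

(iii) The valencies of $R_{10}$ and $R_{01}$ are $(s-1)[N]$ and $s\beta[N]$, and $p_{10,01}^{01}=s-1$.
\end{proof}

We will use two bounds from Appendix \ref{app:A}. A clique of $\Delta$ has at most $\beta+1$ elements. The number $a_1$ of common neighbors of two adjacent fibres satisfies
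\begin{equation}\label{eq:a1}
a_1+1=\beta+\alpha q[N-1]<\beta(q+1).
\end{equation}

\subsection{The general case}

\begin{prop}\label{prop:M}
If $(q,s)\neq(1,2)$, then (M) holds.
\end{prop}
\begin{proof}
Either $q=1$ and $s\geq3$, or $q\geq2$ and $s>q^{10}$. Any $q+2$ lines through a vertex contain at least $(q+2)(s-1)-\binom{q+2}{2}(q-1)>k_2$ of its neighbors. So if $z$ is at distance $2$ from a fibre $G$, at most $q+1$ lines through a given vertex lie in $\pi_G(z)$.

We claim that at most $\beta$ fibres contain a vertex over a given line $L\subset F$. It suffices to show that these fibres are pairwise adjacent. Suppose that $z'\in F'$ and $z''\in F''$ lie over $L$, with $F',F''$ at distance $2$. By \eqref{eq:incl}, the lines $\pi_{F'}(v)$ with $v\in L$ lie in $\pi_{F'}(z'')$, and they pass through $z'$. One of them thus has at least $s/(q+1)>q$ vertices of $L$ over it. So it is matched in $F$, necessarily with $\pi_F(z')=L$. This contradicts Lemma \ref{lem:match}(ii) for $z''$, and the claim is proved.

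Let $q=1$. An edge of $L$ lies on no other line, so $\beta s$ vertices lie over $L$. They occupy at most $\beta$ fibres. Each of these must contain $s$ of them, which is (M).

Let $q\geq2$. An edge of $F$ lies in $s-2+q^N-q\leq(q+1)(s-2)$ triangles of $F$. Any $q+2$ lines through it would give at least $(q+2)(s-2)-\binom{q+2}{2}(q-2)$ triangles, which is more. So the edge lies on at most $q+1$ lines. Among its $\beta s$ common neighbors in $R_{01}$, at most $(q+1)\beta q<\beta s/2$ lie over a line not matched in their fibre. Therefore, for each edge, there are more than $\beta/2$ fibres in which some line through this edge is matched.

Suppose that $\pi_F(z)$ is not matched in the fibre $F'$ of $z$, and let $v\in\pi_F(z)$. No line through $v$ is matched in $F'$, since $z$ would lie over it. So the vertices of $\pi_{F'}(v)$ lie over at least $s/q$ distinct lines. These lines contain at least $s(s-1)/(q(q+1))$ edges at $v$. Each such edge gives more than $\beta/2$ fibres as above, all adjacent to $F'$ by Lemma \ref{lem:match}(ii). A given fibre is obtained from at most $s-1$ edges, because at most one line through $v$ is matched in it. Hence
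\[
a_1>\frac{\beta s}{2q(q+1)}>\beta(q+1),
\]
which contradicts \eqref{eq:a1}.
\end{proof}

\subsection{The binary case}

\begin{prop}\label{prop:doob}
If (M) fails, the scheme is a Doob scheme.
\end{prop}
\begin{proof}
We have $q=1$ and $s=2$, so the fibres are $N$-cubes by Proposition \ref{prop:q1}. Let $\Gamma$ be the graph $R_{10}\cup R_{01}$, in which the pairs of $R_{ij}$ are at distance $i+j$. Since (M) fails, there are $v,v'\in F$ and $z,z'\in F'$ which induce $K_4$ with the edge $v'z'$ removed.

\emph{Suppose that $\alpha>0$.} By the proof of Proposition \ref{prop:K}, the entries of the positive semidefinite matrix $\bE_1K$ depend only on $(N,q,s)$. In a scheme of partial maps the sets $\pi_F(z)$ are subcubes, and one finds a positive multiple of $N-j-2i$ on $R_{ij}$. So $\Omega$ is represented in a Euclidean space $V'$ with squared distances $j+2i$. Each fibre has sum zero, so $V'$ is spanned by the edges of the fibres. Through $E_{01}$, the set $\Omega$ is also represented in a space $V''$ with squared distances $j$. In $V'\oplus V''$ the squared distances are $2(i+j)$. The edges of $\Gamma$ thus become vectors of squared norm $2$ with integer inner products, and they generate a root lattice.

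Let $P$ be the orthogonal projection with kernel $V'$. Since $V'$ is spanned by roots, distinct irreducible components of the lattice have orthogonal images under $P$. Edges $e,f$ of $R_{01}$ above two sides of a triangle of $\Delta$ satisfy
\begin{equation}\label{eq:half}
\|Pe\|^2=\|Pf\|^2=1,\qquad\langle Pe,Pf\rangle=\pm\tfrac12 .
\end{equation}
By Proposition \ref{prop:q1}, $\Delta$ is a Johnson graph or a halved cube, so it is locally connected. Hence all the edges of $R_{01}$ lie in one component. So do the edges of $R_{10}$, which form triangles with them. The lattice is irreducible of rank at least $N>8$, and so it is of type $A$ or $D$. We may write its roots as $\pm\epsilon_k\pm\epsilon_l$ in some $\RR^n$, and extend $P$ to $\RR^n$ with the same kernel.

Group the coordinates into classes by joining $k$ and $l$ when $V'$ contains a root $\pm\epsilon_k\pm\epsilon_l$. In a class of size $m$, the vectors $P\epsilon_k$ agree up to sign and have squared norm $0$ or $1/m$. Different classes give orthogonal vectors. Let $e=z-v$, say $e=\epsilon_1+\epsilon_2$, and take $f$ as in \eqref{eq:half}.

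If $1$ and $2$ are in one class, then $m=4$ and $f$ has exactly one coordinate in that class. The other coordinate would contribute $3/4$ to $\|Pf\|^2$, which is impossible. If $\|P\epsilon_1\|^2$ and $\|P\epsilon_2\|^2$ are $1$ and $0$ in some order, then $\langle Pe,Pf\rangle$ is an integer, which is also impossible. So $1$ and $2$ lie in two classes of size $2$, each supporting one root of $V'$ up to sign. The roots $v'-v$ and $z'-z$ lie in $V'$ and are not orthogonal to $e$, so their inner product is even. But the distances between the four vertices give the value $-1$. Therefore $\alpha=0$.

\emph{The case $\alpha=0$.} Now $\beta=a_1+1$ is an integer. By Proposition \ref{prop:K}, the intersection numbers are those of case (b) with $n=\beta+1$ and $s=2$. So $\Gamma$ has the intersection array of $H(N,2\beta+2)$. A Hamming graph has no induced $K_4$ minus an edge. By Proposition \ref{prop:q1}, $\beta=1$ and $\Gamma$ is a Cartesian product of Shrikhande graphs and copies of $K_4$.

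The intersection numbers show that each triangle has exactly one edge in $R_{10}$, and that labels add up along geodesics. By the second property, opposite edges of an induced quadrangle have the same label. So the labeling of the edges is the product of labelings of the factors. As $R_{10}$ is regular, it is regular on each factor. On $K_4$ it is a perfect matching.

On the Shrikhande graph, which has $32$ triangles, $R_{10}$ has $16$ edges and valency $2$. The two edges of $R_{10}$ at a vertex lie in an induced quadrangle, since the fibres are cubes. So they point in opposite directions in $\mathbb{Z}_4^2$. Each component of $R_{10}$ is then a coset of $\langle(1,0)\rangle$, $\langle(0,1)\rangle$ or $\langle(1,1)\rangle$. Cosets of two different subgroups meet, so only one subgroup occurs. Up to an automorphism it is $\langle(1,1)\rangle$, and we obtain a Doob scheme.
\end{proof}

\section{Classification}\label{sec:class}

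We now assume (M). The lines of $F$ matched in a given neighbor $F'$ then form a partition of $F$, called the \emph{spread} induced by $F'$.

\subsection{Spreads}

\begin{lem}\label{lem:spread}
A fibre $F$ has exactly $[N]$ spreads, and each edge of $F$ belongs to a line of exactly one of them. Each spread is induced by $\beta$ neighbors, which form a clique of $\Delta$ together with $F$. These cliques partition the edges of $\Delta$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:match}(iii), each edge of $F$ is covered by the spreads of exactly $\beta$ neighbors. Let $L$ be matched in $n_L$ fibres, one of them $F'$, and fix $v\in L$. A neighbor whose spread covers an edge of $L$ is equal or adjacent to $F'$, by Lemma \ref{lem:match}(ii). Count the pairs formed by such a neighbor and such an edge at $v$. With \eqref{eq:a1} we get
\[
(s-1)\beta\leq n_L(s-1)+\beta(q+1)(q-1).
\]
So $n_L>\beta/2$ for every line. Hence an edge lies on only one line, and $n_L=\beta$.

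Suppose that two spreads contain $L$. Let $v$ be at distance one from $L$, let $L_1,L_2$ be their lines through $v$, and let $w\in L$ be a non-neighbor of $v$. Since $A_{10}$ commutes with $A_{01}$, it preserves the functions which are constant on the lines of a spread. So $A_{10}\chi_{L_1}$ and $A_{10}\chi_{L_2}$ are nonzero constants on $L$, and $w$ has neighbors on $L_1$ and on $L_2$. The vertices $v,w$ have $q(q+1)$ common neighbors in $F$, so exactly $q+1$ lines through $v$ contain a neighbor of $w$. Of these, $q$ meet $L$. Thus $L_1=L_2$. By connectedness, the two spreads are equal.

Finally, if $L$ is matched with $L'\subset F'$ and with $L''\subset F''\neq F'$, then $F',F''$ are adjacent and $K\chi_{L'}=K\chi_{L''}$. So $L'$ is matched with $L''$. The clique is therefore the same when seen from any of its members.
\end{proof}

For a set $S$ of spreads of $F$, the \emph{blocks} of $S$ are the components of the graph formed by their lines. Call $S$ \emph{closed} if it contains every spread whose lines lie inside these blocks. For a fibre $G$ at distance $j$ from $F$, let $D(F,G)$ be the set of spreads induced by the neighbors of $F$ closer to $G$. By Proposition \ref{prop:geom}, it has $[j]$ elements.

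Let $\cH$ be the Euclidean space $\RR^\Omega/\ker K$, with the inner product given by $K$. The functions on a fibre $F$ embed isometrically, as a subspace $H_F\subset\cH$.

\begin{lem}\label{lem:blocks}
The set $D(F,G)$ is closed, and its blocks are the sets $\pi_F(z)$ with $z\in G$. If $C=\pi_F(z)$, $v\in C$ and $C'=\pi_G(v)$, then $\chi_C=\chi_{C'}$ in $\cH$. The orthogonal projections onto $H_F$ and $H_G$ commute, and these vectors span $H_F\cap H_G$.
\end{lem}
\begin{proof}
Let $F'$ be a neighbor of $F$ closer to $G$, and let $L,L'$ be matched lines of $F,F'$. Evaluating $K\chi_L=K\chi_{L'}$ at $z$ gives
\[
|\pi_F(z)\cap L|=s\,|\pi_{F'}(z)\cap L'|.
\]
So $\pi_F(z)$ is the union of the lines $\pi_F(w)$ with $w\in\pi_{F'}(z)$. Adjacent vertices of $F'$ lie over lines at distance at most one, so $\pi_F(z)$ is connected by induction on $j$. It is a union of lines for each of the $[j]$ spreads of $D(F,G)$. As its valency is $(s-1)[j]$, it has no other edge. This proves the first sentence.

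By symmetry $C\times C'\subseteq R_{0j}$, so $\chi_C-\chi_{C'}$ has squared norm $2s^j-2s^{2j}/s^j=0$. The projection of $\chi_{\{z\}}$ onto $H_F$ is $s^{-j}\chi_C$, which therefore lies in $H_G$. The last sentence follows.
\end{proof}

\begin{lem}\label{lem:proj}
The closed sets of spreads of $F$ are exactly the $D(F,G)$. They form a Boolean lattice of rank $N$ if $q=1$, and the lattice of subspaces of $\FF_q^N$ if $q>1$.
\end{lem}
\begin{proof}
Let $G$ be at distance $j$ from $F$, and let $P$ be a spread outside $D(F,G)$. The clique of $P$ contains a fibre $F'$ at distance $j+1$ from $G$. Choose a spread in $D(G,F')\setminus D(G,F)$, and let $\Lambda$ be its clique. Both $F$ and $F'$ are at distance $j$ from $\Lambda$, and they have equally many nearest elements in it by Proposition \ref{prop:geom}. The fibre $G$ is nearest to $F$ but not to $F'$. So some $G_1\in\Lambda$ is at distance $j$ from $F'$ and $j+1$ from $F$.

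Then $D(F,G_1)$ contains $D(F,G)\cup\{P\}$. A line of $P$ meets a block of $D(F,G)$ at most once, so the blocks of $D(F,G)\cup\{P\}$ have at least $s^{j+1}$ elements. Hence $D(F,G_1)$ is the closure of this set.

By induction, every closed set is some $D(F,G)$. The closed sets are the flats of a matroid, and a flat of rank $j$ has $[j]$ points. For $q=1$, every subset is a flat. For $q>1$, the flats of ranks $2$ and $3$ have $q+1$ and $q^2+q+1$ points, so every plane is projective. The Veblen--Young theorem concludes the proof.
\end{proof}

\subsection{Two quantum matroids}

Let $\cQ$ be the set of the subspaces $H_F\cap H_G$, ordered by inclusion. Let $\cQ_F$ be the set of the blocks of all the closed sets of spreads of $F$, ordered by reverse inclusion.

\begin{prop}\label{prop:QM}
The posets $\cQ$ and $\cQ_F$ are regular quantum matroids of rank $N$, with parameters $(q,\alpha,\beta)$ and $(q,q-1,s-1)$. Two fibres $F,G$ are at distance $N-\rk(H_F\cap H_G)$.
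\end{prop}
\begin{proof}
An intersection of spaces $H_F\cap H_G$, with $F$ fixed, consists of the functions on $F$ which are constant on the blocks of some set of spreads. By Lemma \ref{lem:proj} it is again of the form $H_F\cap H_G$. So $\cQ$ is closed under intersection, and the interval below $H_F$ is dual to the lattice of closed sets. The rank of $u$ is $\log_s\dim u$, which gives the distance formula.

Let $u\in\cQ$ and let $F$ be a fibre. Choose $G$ with $H_G\geq u$ as close to $F$ as possible. Then $u\vee(H_G\wedge H_F)=H_G$. Indeed, a hyperplane of $H_G$ containing both terms would correspond to a spread in $D(G,F)$, and its clique would contain a better choice of $G$. By modularity,
\begin{equation}\label{eq:dist}
\rk(H_G\wedge H_F)=N-\rk u+\rk(u\wedge H_F).
\end{equation}
If $u'\leq H_F$ and $\rk u'>\rk u$, it follows that $\rk(u'\wedge H_G)>\rk(u\wedge H_F)$. So some point of $u'\wedge H_G$ is not below $u$. This is the augmentation property.

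The fibres above an element $h$ of rank $N-1$ form one of the cliques of Lemma \ref{lem:spread}, of size $\beta+1$. If $\rk(h\wedge H_F)=N-2$, this clique is at distance one from $F$ by \eqref{eq:dist}, and so it contains $\alpha+1$ neighbors of $F$. Thus $\cQ$ is regular.

For $u\leq H_F$, the blocks of $u$ are those of the corresponding closed set. They have size $s^{N-\rk u}$, and the projection of $H_F$ onto $u$ averages over them. These projections commute by Lemma \ref{lem:blocks}, so the product of those for $u$ and $u'$ is the one for $u\wedge u'$. Comparing entries and using modularity, we get:
\begin{equation}\label{eq:indep}
\text{blocks of } u \text{ and of } u' \text{ inside one block of } u\wedge u' \text{ meet in a block of } u\vee u'.
\end{equation}
So $\cQ_F$ is a meet semilattice. Its maximal elements are the vertices of $F$, and the interval below each of them is isomorphic to $[0,H_F]$. If $p$ is a point not below $u$, every block of $p$ meets every block of $u$. This gives the augmentation property. The elements of rank $N-1$ are the lines, of size $s$. If a line $L$ and a vertex $v\notin L$ lie in a block of size $s^2$, then $v$ has a neighbor on $L$ by \eqref{eq:indep}, and hence exactly $q$.
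\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $N\geq11$. Consider a $P$- and $Q$-polynomial association scheme of type $A_2$ on the triangle $\cD$, in which one of the two generating graphs is disconnected. Up to exchanging the two indices, it is isomorphic to a scheme of partial maps over a classical geometry of rank $N$, or to a Doob scheme. Conversely, all these schemes have the stated properties.
\end{thm}
\begin{proof}
The converse was proved in Section \ref{sec:ex}. By Proposition \ref{prop:doob} we may assume (M). By Proposition \ref{prop:QM} and Theorem \ref{thm:QM}, $\cQ$ is a classical geometry whose maximal elements correspond to the fibres.

For $u\leq H_F$, let $\Omega_u\subset\cH$ be the set of the characteristic vectors of the blocks of $u$. It does not depend on $F$, because Lemma \ref{lem:blocks} identifies the blocks of $H_F\cap H_G$ in $F$ with those in $G$. For $v\in F$, let $v|_u\in\Omega_u$ be the block containing $v$. By \eqref{eq:indep} it is determined by the $v|_p$ with $p\leq u$ a point. By Lemma \ref{lem:blocks}, if $F,G$ are at distance $j$, $v\in F$ and $z\in G$, then
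\begin{equation}\label{eq:agree}
(v,z)\in R_{0j}\iff v|_p=z|_p\ \text{ for all points } p\leq H_F\wedge H_G.
\end{equation}
Two vertices of one fibre are adjacent exactly when they are distinct and agree on a hyperplane. By Proposition \ref{prop:K}, it suffices to identify $R_{10}$ and $R_{01}$ with the relations of a scheme of partial maps.

If $q=1$, then \eqref{eq:indep} identifies $F$ with the product of the sets $\Omega_p$, $p\leq H_F$. Each has $s$ elements, and we identify it with $W$ in any way. This finishes the proof in that case.

Let $q>1$, and let $U$ be the $\FF_q$-space corresponding to $F$. By Theorem \ref{thm:QM}, $\cQ_F$ is of type (d). Let $W$ be the target space there. It has $s>q^{N-1}$ elements, so $\dim W\geq N$. Two distinct atoms of $\cQ_F$ have no upper bound exactly when they are blocks of the same point. In (d), this happens exactly when they have the same domain. So the isomorphism induces a collineation from $U$ to $\FF_q^N$, which becomes linear after applying a field automorphism to (d). We obtain a \emph{chart} $F\to\Hom(U,W)$, which identifies $\Omega_u$ with $\Hom(u,W)$ for every $u\leq U$.

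Compare the charts of two fibres above an element $\ell$ of rank $2$. For $0\neq e\in\ell$, let $\psi_e:W\to W$ send the value at $e$ in the first chart to the value at $e$ in the second. Both charts identify $\Omega_\ell$ with $\Hom(\ell,W)$. So for independent $e,e'$ and $c\in\FF_q$,
\[
\psi_{e+ce'}(\omega+c\omega')=\psi_e(\omega)+c\,\psi_{e'}(\omega')\qquad(\omega,\omega'\in W).
\]
The maps $\psi_e-\psi_e(0)$ satisfy the same equation. Taking $\omega'=0$, and then $\omega=0$ and $c=1$, shows that they do not depend on $e$. The equation then says that they are linear. So the changes of chart are affine, with the same linear part at all the points of $\ell$.

The fibres above a point $p$ form a connected graph, so all the changes of chart at $p$ are affine. Glue copies of $W$, one for each of these fibres, along the linear parts. This gives a vector space $W_p$. Call points \emph{compatible} if they lie in a common element of $\cQ$. By the previous paragraph, two compatible points $p,p'$ determine an isomorphism $W_p\to W_{p'}$. These isomorphisms compose consistently on every compatible triple.

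Let $p_0,p_1,p_2,p_3$ be a path whose consecutive points are compatible. There is a point $p$ such that each triple $p,p_i,p_{i+1}$ is compatible. In (c), any point will do. In (d), take $p$ outside the span of the $p_i$ and $0\oplus\FF_q^n$. In (e), take a point of the polar space orthogonal to the four $p_i$. So the path induces the same isomorphism as $p_0,p,p_3$. By repeated shortening, every closed path induces the identity.

We may thus identify all the $W_p$ with $W$. After composing each chart with an element of $GL(W)$, all the changes of chart are translations. Fix one chart at each point as a reference. Each vertex above $U$ then defines a map $U\to W$ commuting with scalars, and these maps form a coset $f_U+\Hom(U,W)$. By \eqref{eq:agree}, $f_U-f_{U'}$ is linear on $U\wedge U'$. So $(f_U)$ is a twist, and $R_{10},R_{01}$ are the relations of the corresponding scheme of partial maps.
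\end{proof}

In particular, the eigenvalues of every factorized scheme are given by \eqref{eq:eig}.

\begin{cor}
The following schemes are determined up to isomorphism by their intersection numbers:
\begin{itemize}
\item[(i)] the non-binary Johnson scheme $J_r(k,n)$, for $r\geq3$, $k\geq11$ and $n\geq2k$;
\item[(ii)] the scheme on the $N$-dimensional subspaces of $\FF_q^{n+m}$ meeting a fixed $m$-dimensional subspace trivially, for $m\geq N\geq11$ and $n\geq2N$.
\end{itemize}
\end{cor}
\begin{proof}
A scheme with the same intersection numbers has the same Krein parameters. So it is factorized, with the same $(q,s,\alpha,\beta)$. By Theorem \ref{thm:main} it is a scheme of partial maps over the geometry (a) or (c). This proves (i).

In case (c), put $c(e,e')=f_U(e+e')-f_U(e)-f_U(e')$ for any $U$ containing $e$ and $e'$. This does not depend on $U$. Give $\FF_q^n\times W$ the usual scalar multiplication and the addition
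\[
(e,\omega)+(e',\omega')=(e+e',\ \omega+\omega'+c(e,e')).
\]
Each axiom of a vector space involves at most three vectors of $\FF_q^n$. They lie in some $U$, above which $(e,\omega)\mapsto(e,\omega-f_U(e))$ carries these operations to the usual ones. So we have a vector space. The graphs of the vertices are exactly its $N$-dimensional subspaces meeting $W$ trivially.
\end{proof}

\begin{rem}
Statement (ii) includes $n=2N+1$, where the base is not determined by its intersection numbers \cite{DK}. Theorem \ref{thm:main} shows that, for $N\geq11$, a twisted Grassmann graph is never the base of a factorized scheme.
\end{rem}

\begin{rem}
The twists cannot be omitted from Theorem \ref{thm:main}. Let $\cQ$ be the symplectic polar space on $\FF_2^{2N}$, and let $P_e$ be the Hermitian Pauli operator labeled by $e\in\FF_2^{2N}$. For each maximal $U$, choose $f_U:U\to\FF_2$ such that $e\mapsto(-1)^{f_U(e)}P_e$ is multiplicative on $U$. After embedding $\FF_2$ in $W$, this is a twist.

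In the untwisted scheme, one can choose a vertex in each fibre so that only the relations $R_{0j}$ occur. In the twisted scheme, such a choice and a linear retraction $W\to\FF_2$ would give signs making $e\mapsto\pm P_e$ multiplicative on all commuting pairs. Mermin's magic square \cite{Mer} forbids this. So the two labeled schemes have equal parameters and are not isomorphic.
\end{rem}

\begin{rem}
The extension of a primitive scheme with two classes is of type $A_2$, and both of its generating graphs are connected. It remains to decide whether, for large $N$, every non-factorized scheme of type $A_2$ has the parameters of such an extension.
\end{rem}

\appendix

\section{Leonard pairs and distance-regular graphs}\label{app:A}

\subsection{Leonard pairs}

The facts below are taken from \cite[Theorems 1.9 and 3.2]{Ter01}, \cite[Theorem 17.7]{Ter04} and \cite[Section 4]{Ter05}. Let $M$ be an irreducible tridiagonal matrix with entries $c_n,a_n,b_n$ in row $n$ and constant row sum $\theta_0$. Let $D=\mathrm{diag}(\sigma_0,\dots,\sigma_d)$. Suppose that $D$ is irreducible tridiagonal in an eigenbasis of $M$, with eigenvalues $\theta_0,\dots,\theta_d$ in that order. Then $M,D$ is a Leonard pair, and there is $q\in\mathbb{C}^\times$ such that
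\begin{equation}\label{eq:three}
\sigma_{n-1}-(q+q^{-1})\sigma_n+\sigma_{n+1}\quad\text{and}\quad\theta_{n-1}-(q+q^{-1})\theta_n+\theta_{n+1}
\end{equation}
do not depend on $n$. This $q$ is unique up to inversion if $d\geq3$, and arbitrary if $d\leq2$. For $q\neq-1$, solving the recurrence gives a constant $\xi$ with
\begin{equation}\label{eq:lattice}
\sigma_n-\sigma_m=(\sigma_0-\sigma_1)\,q^{1-m}[m-n]\,(1+\xi[m+n-1])\qquad(n<m).
\end{equation}
The two split sequences $\varphi_n,\phi_n$ are nonzero. With $\vartheta_n=[n][d-n+1]/[d]$, they satisfy
\begin{equation}\label{eq:PA}
\begin{aligned}
\phi_n&=\varphi_1\vartheta_n+(\sigma_n-\sigma_0)(\theta_{d-n+1}-\theta_0),\\
\varphi_n-\phi_n&=(\sigma_n-\sigma_{n-1})(\theta_0-\theta_d)\,\vartheta_n .
\end{aligned}
\end{equation}
The first formula is condition (PA4) of \cite{Ter05}, and the second follows by subtracting it from (PA3). The $n$-th entry of the eigenvector of $M$ for $\theta_m$ is a polynomial of degree $m$ in $\sigma_n$. If $(g_n)$ is the eigenvector for $\theta_d$, then
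\begin{equation}\label{eq:bg}
\frac{g_n}{g_{n-1}}=\frac{\phi_n}{\varphi_n},\qquad b_n=\varphi_{n+1}\frac{\prod_{l<n}(\sigma_n-\sigma_l)}{\prod_{l\leq n}(\sigma_{n+1}-\sigma_l)} .
\end{equation}
Finally, if $f_0$ is the first coordinate vector and $f_{n+1}=(M-\theta_{d-n})f_n$, then
\begin{equation}\label{eq:split}
(D-\sigma_n)f_n=\phi_nf_{n-1}.
\end{equation}

\subsection{Distance-regular graphs}

Let $C$ be a nonempty set of vertices in a $Q$-polynomial distance-regular graph of diameter $N$. Its width $w$ is the largest distance between two of its elements. Its dual width $w^\star$ is the largest $x$ with $E_x\chi_C\neq0$.

\begin{prop}\cite[Section 5]{BGKM}\label{prop:width}
We have $w+w^\star\geq N$. In case of equality, the distance relations restricted to $C$ form an association scheme.
\end{prop}

A distance-regular graph of diameter $d$ has classical parameters $(d,q,\alpha,\beta)$ if
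\begin{equation}\label{eq:classical}
b_j=([d]-[j])(\beta-\alpha[j]),\qquad c_j=[j](1+\alpha[j-1]),\qquad a_j=b_0-b_j-c_j.
\end{equation}
For $d\geq3$, this holds exactly when the graph is $Q$-polynomial with dual eigenvalues affine in $[d-j]$. The eigenvalues are then $[d-x](\beta-\alpha[x])-[x]$; see \cite[Section 8.4]{BCN} and \cite[Section 6]{Tan}.

Let $q$ be a positive integer. Then $\alpha\geq0$, since $\alpha[2]=c_2-[2]$ is an integer and $c_3>0$. Also $\alpha[d-1]<\beta$, since $b_{d-1}>0$. The least eigenvalue is $-[d]$. So $\beta\geq1$, and by Delsarte's bound a clique has at most $\beta+1$ elements.

\begin{prop}\label{prop:geom}
Suppose moreover that the edges are partitioned into cliques of size $\beta+1$. A vertex at distance $j$ from such a clique has $1+\alpha[j]$ nearest elements in it, and the clique also has elements at distance $j+1$. If $F,G$ are at distance $j$, exactly $[j]$ of the cliques through $F$ contain a vertex closer to $G$.
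\end{prop}
\begin{proof}
By \cite{BHK}, the cliques have covering radius $d-1$, and the two numbers, say $\psi_j$ and $\tau_j$, depend only on $j$. They satisfy $c_j=\tau_j\psi_{j-1}$ and $b_j=([d]-\tau_j)(\beta+1-\psi_j)$. The values follow by induction from $\psi_0=1$.
\end{proof}

\begin{prop}\cite{Ega}, \cite[Theorem 6.1.1]{BCN}\label{prop:q1}
Consider a graph with classical parameters $(d,1,\alpha,\beta)$ and $d\geq4$. If $\alpha>0$, it is a Johnson graph or a halved cube. If $\alpha=0$, it is the Hamming graph $H(d,\beta+1)$, or else $\beta=3$ and it is a Cartesian product of Shrikhande graphs and copies of $K_4$.
\end{prop}

\end{document}
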